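\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\kos}{/\!\!/}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\two}{\langle 2\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
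\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The algebraic part of the cobordism of compact Lie groups]{On the algebraic part of the complex cobordism of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Yagita's conjecture that the algebraic cobordism of a complex reductive group injects into the complex cobordism of its compact form. The conjecture fails for $\Spin(m)$ and $SO(m)$ for all $m$ in a set of positive lower density. We then prove that the analogous conjecture for connective and periodic Morava $K$-theory holds for every compact connected Lie group, at all primes and heights. This yields a uniform formula for the dimension of the cokernel of the Thom morphism from connective Morava $K$-theory to mod $p$ cohomology.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The image of the Thom morphism $\tau\colon MU\to H\Z$ records which cohomology classes of a manifold can be represented by proper complex-oriented maps. Kaspersen and Quick \cite{kq} studied the cokernel of $\tau$ for compact Lie groups, one Lie type at a time, and they used reflections and oriented Grassmannians to construct cobordism classes on special orthogonal groups. They point out that a general geometric explanation of their findings is missing. Behind this lies the problem of describing the complex cobordism of a compact Lie group in terms of its geometry.

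For ordinary cohomology, such a description is provided by the flag manifold. Let $G$ be a compact connected Lie group of rank $r$ with maximal torus $T$, and let
\[
\pi\colon G\longrightarrow X=G/T
\]
be the projection. A basis of the character group of $T$ gives line bundles $L_1,\ldots,L_r$ on $X$ which become trivial on $G$. For a complex-oriented theory $A$, the map $\pi^*$ therefore induces a \emph{realisation morphism}
\[
\rho\colon A^*_\alg(G):=A^*(X)/(c_1(L_1),\ldots,c_1(L_r))\longrightarrow A^*(G).
\]
For $A=H\F_p$, the source is the mod $p$ Chow ring of the complexification $G_\C$. By the work of Grothendieck \cite{gro} and Kac \cite{kac}, $\rho$ is injective in this case, and $H^*(G;\F_p)$ is free of rank $2^r$ over its image.

For $A=MU$, the source is the algebraic cobordism ring $\Omega^*(G_\C)$ of Levine and Morel \cite{lm} (see \cite{yagita, gz}). For simply-connected $G$, Yagita showed in 2005 that $\rho$ is an isomorphism onto its image modulo the square of the ideal $(p,v_1,v_2,\ldots)$ \cite[Theorem 1.1]{yagita}. He predicted that the reduction is unnecessary. The statement that $\rho$ is injective for $A=MU$ is known as \emph{Yagita's conjecture}. We refer to \cite[Introduction and \S 2.1]{glps}, where it is recorded as open. Our first main result is that the conjecture is false, even for simple and simply-connected groups:

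\begin{theorem}\label{thm:main}
There is an $\varepsilon>0$ with the following property. Let $q$ be a sufficiently large power of $2$, let $10q<m\le(10+\varepsilon)q$, and let $G$ be $\Spin(m)$ or $SO(m)$. Then
\[
\rho\colon\Omega^*(G_\C)\longrightarrow MU^{2*}(G)
\]
is not injective.
\end{theorem}

\begin{remark}
The Koszul complex of the classes $c_1(L_i)$ over $MU^*(X)$ is the natural candidate for an algebraic model of $MU^*(G)$. Its homology is the $E_2$-term of the Eilenberg--Moore spectral sequence of $G\to X\to BT$, and $\rho$ is the edge map. Theorem \ref{thm:main} shows that this spectral sequence does not collapse in general. In other words, Schubert classes satisfy relations in $MU^*(G)$ which do not follow from Schubert calculus.
\end{remark}

The new relations originate in a failure of surjectivity of the mod $2$ Thom morphism. The generator $u\in H^1(\RP^4;\F_2)$ supports the Atiyah--Hirzebruch differential $d_3(u)=v_1u^4$. In section \ref{sec:universal} we use a triangulation of $\RP^4$ to turn this differential into a relation in a Koszul quotient of a ring spectrum, and we encode the relation by powers of linear forms over $\F_2$. In section \ref{sec:projective} we interpret the linear forms as $2$-torsion points of a formal group. This shows that the cross product
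\[
MU^*(\RP^{2d})^{\otimes k}\longrightarrow MU^*\big((\RP^{2d})^k\big)
\]
fails to be injective for suitable $d$ and $k$ (corollary \ref{cor:kunneth}). This contrasts with the results of Johnson and Wilson \cite{jw} on the Brown--Peterson homology of products of infinite projective spaces. In section \ref{sec:geometric} we carry the relation over to $SO(m)$ and $\Spin(m)$. As in \cite[\S 4]{kq}, the geometric tools are reflections and the Grassmannian of oriented $2$-planes.

Geldhauser, Lavrenov, Petrov and Sechin conjectured that $\rho$ is injective for the connective and periodic Morava $K$-theories $k(n)$ and $K(n)$ \cite[Conjecture 1]{glps}. They work at the prime $2$ and prove the conjecture for $SO(m)$ and $\Spin(m)$. Our second main result, proved in section \ref{sec:morava}, is that this conjecture is true in general:

\begin{theorem}\label{thm:morava}
Let $G$ be a compact connected Lie group of rank $r$, let $p$ be a prime and let $n\ge1$.
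\begin{enumerate}
\item[\rm(a)] The morphism $\rho$ is injective for $A=k(n)$ and for $A=K(n)$.
\item[\rm(b)] Over $K(n)^*$ we have $\rank K(n)^*(G)=2^r\cdot\rank K(n)^*_\alg(G)$.
\item[\rm(c)] The cokernel of the Thom morphism $k(n)^*(G)\to H^*(G;\F_p)$ has dimension
\[
2^{r-1}\big(\dim_{\F_p} CH^*(G_\C)/p-\rank K(n)^*_\alg(G)\big).
\]
\end{enumerate}
\end{theorem}

For Morava $K$-theory, the flag manifold thus does account for the failure of surjectivity, and the proof treats all groups at once.

\begin{remark}
The groups in theorem \ref{thm:main} are very large. We do not know the least $m$ for which Yagita's conjecture fails, nor whether it fails for all large $m$. Our construction is specific to the prime $2$ and does not decide whether $\rho$ is injective for $MU[1/2]$.
\end{remark}

\section{Koszul quotients and a universal relation}\label{sec:universal}

In this section we set up the technique which produces elements in the kernel of $\rho$. In sections \ref{sec:universal}--\ref{sec:geometric}, $E$ denotes the Morava $E$-theory of the Honda formal group of height $n+1$ over $\overline{\F}_2$. The integer $n\geq 1$ will be fixed by proposition \ref{prop:forms}. Recall that $E$ is an even periodic $E_\infty$-ring \cite{gh} with $E_0=W(\overline{\F}_2)[[v_1,\ldots,v_n]]$. We use a complex orientation of degree $0$ whose formal group law $F$ is $2$-typical with
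\[
[2](x)=2x+_Fv_1x^2+_F\cdots+_Fv_nx^{2^n}+_Fx^{2^{n+1}},
\]
and we write $\two(x)=[2](x)/x=2+v_1x+\cdots$. We have
\begin{equation}\label{eq:RP}
E^0(\RP^{2d})=E_0[[x]]/(x^{d+1},[2](x)),
\end{equation}
where $x$ is the Chern class of the complexified tautological bundle. We write $E^Z$ for the $E_\infty$-ring of $E$-cochains on a space $Z$. The following lemma allows us to return from $E$ to $MU$.

\begin{lemma}\label{lem:landweber}
For a map $Z\to Z'$ of finite complexes, the kernel of $E^*(Z')\to E^*(Z)$ is generated by the kernel of $MU^*(Z')\to MU^*(Z)$.
\end{lemma}
\begin{proof}
We have $E^*(-)=E^*\otimes_{MU^*}MU^*(-)$ on finite complexes, and $E^*\otimes_{MU^*}-$ is exact on $MU_*MU$-comodules by Landweber's theorem \cite{landweber}.
\end{proof}

\subsection{The closure of an ideal}

Let $R$ be an $E_\infty$-ring. For $f\in\pi_0R$, let $R/f$ be the cofibre of $f\colon R\to R$. For a sequence $f=(f_1,\ldots,f_s)$ in $\pi_0R$, we define the \emph{Koszul quotient} and the \emph{closure} by
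\[
R\kos f=R/f_1\otimes_R\cdots\otimes_RR/f_s,\qquad (f)^\sharp=\Ker\big(\pi_0R\to\pi_0(R\kos f)\big).
\]
The closure is an ideal containing the $f_i$. If $R'$ is an $E_\infty$-algebra over $R$ in which the $f_i$ vanish, then the unit of $R'$ extends to a map of $R$-modules $R\kos f\to R'$. We write $R[z]=R[z_1,\ldots,z_N]$ for the monoid ring $R\wedge\mathbb{N}^N_+$.

\begin{lemma}\label{lem:closure}
Assume that $\pi_*R$ is concentrated in even degrees and that $\pi_0R$ is a noetherian domain.
\begin{enumerate}
\item[\rm(a)] The closure $(f)^\sharp$ depends only on the ideal $(f)$, and $I\subseteq I'$ implies $I^\sharp\subseteq I'^\sharp$.
\item[\rm(b)] If $I'$ is generated by $s$ elements and $c\in\pi_0R$, then $c^s(I+I')^\sharp\subseteq(I+cI')^\sharp$.
\item[\rm(c)] If $\phi\colon\pi_0R[z]\to\pi_0R$ is a homomorphism of $\pi_0R$-algebras and $I$ is an ideal of $\pi_0R[z]$, then $\phi(I^\sharp)\subseteq\phi(I)^\sharp$.
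\end{enumerate}
\end{lemma}
\begin{proof}
(a) Multiplication by $f_i$ on $R/f_i$ is null (compare \cite[\S 3]{strickland}). Indeed, its restriction to $R$ is null, so it factors through an element of $\pi_1(R/f_i)$, and this group vanishes unless $f_i=0$. Hence every $g\in(f)$ acts trivially on $R\kos f$, and $R\kos f\to R\kos(f,g)$ is split injective. Adding elements of the ideal to a sequence therefore does not change its closure. If $(f)\subseteq(f')$, we get $(f)^\sharp\subseteq(f,f')^\sharp=(f')^\sharp$.

(b) For each generator $g$ of $I'$, multiplication by $c$ on $R$ extends to a map $R/g\to R/cg$. We tensor these $s$ maps with the identity of a Koszul quotient for $I$.

(c) Let $I=(f)$, and write $z-\phi(z)$ for the sequence of the elements $z_i-\phi(z_i)$. The ideals $(f,z-\phi(z))$ and $(\phi(f),z-\phi(z))$ are equal. If $g\in I^\sharp$, then $g$, and hence $\phi(g)$, lies in the closure of this ideal by (a). It remains to note that
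\[
R\kos\phi(f)\longrightarrow R[z]\kos(\phi(f),z-\phi(z))
\]
is an equivalence, because $R\to R[z]\kos(z-\phi(z))$ is one.
\end{proof}

\subsection{A relation coming from \texorpdfstring{$\RP^4$}{RP4}}

Let $\Delta$ be the barycentric subdivision of a triangulation of $\RP^4$. For $0\le i\le4$, let $V_i$ be the set of vertices of $\Delta$ which are barycentres of $i$-simplices. Every simplex of $\Delta$ has at most one vertex in each $V_i$. A set of vertices is a simplex if any two of its elements span an edge, and every $3$-simplex lies in exactly two $4$-simplices. We fix a $4$-simplex $\sigma$. A \emph{non-edge} is a pair of distinct vertices which do not span an edge.

For a subcomplex $\Gamma\subseteq\Delta$, consider the pointed monoid of monomials in variables $Y_a$, one for each vertex $a$ of $\Delta$, in which a non-constant monomial is identified with the base point unless its support is a simplex of $\Gamma$. Let $R[\Gamma]$ be the smash product of $R$ with this monoid. This is the spectral version of the Stanley--Reisner ring. We put $\theta_i=\sum_{a\in V_i}Y_a$. For ordinary rings, the relation between these elements and the cohomology of $\Delta$ is classical (see \cite{stanley}).

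\begin{lemma}\label{lem:SR}
Let $R$ be an $E_\infty$-algebra over $E$. Then the image of $v_1\prod_{a\in\sigma}Y_a$ in $\pi_0(R[\Delta]\kos(\theta_0,\ldots,\theta_4))$ is divisible by $2$.
\end{lemma}
\begin{proof}
We grade $R[\Gamma]$ by $\mathbb{N}^5$, giving $Y_a$ the $i$th unit vector as its degree when $a\in V_i$. The $\theta_i$ are homogeneous. Let $\Phi(\Gamma)$ be the summand of degree $(1,1,1,1,1)$ of $R[\Gamma]\otimes_{R[\Delta]}R[\Delta]\kos\theta$. This is a contravariant functor on the poset of subcomplexes. It sends the square formed by $\Gamma_1\cap\Gamma_2$, $\Gamma_1$, $\Gamma_2$ and $\Gamma_1\cup\Gamma_2$ to a pullback square, since $R[-]$ does so, as one sees on monomial bases.

We have $R[\emptyset]=R$, and therefore $\Phi(\emptyset)=\Sigma^5R$. If $\Gamma$ is a non-empty closed simplex, then $R[\Gamma]$ is the polynomial ring on its vertices. If one of these lies in $V_i$, then $\theta_i$ is the corresponding variable, and the Koszul quotient is concentrated in degrees whose $i$th entry is $0$. Hence $\Phi(\Gamma)=0$.

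Let $\Psi(\Gamma)$ be the cofibre of $\Phi(\Gamma)\to\Phi(\emptyset)$. Then $\Psi$ has the same pullback property, and $\Psi(\emptyset)=0$. By induction on the number of simplices, $\Psi(\Gamma)$ is the homotopy limit of the values of $\Psi$ on the non-empty closed simplices of $\Gamma$. On these, the natural map $\Sigma^5R\to\Psi$ is an equivalence. Thus $\Phi(\Gamma)$ is the fibre of the unit $\Sigma^5R\to\Sigma^5R^{|\Gamma|}$, and for non-empty $\Gamma$ we get a natural isomorphism
\[
\pi_0\Phi(\Gamma)\cong\widetilde R^4(|\Gamma|).
\]

The class of $\prod_{a\in\sigma}Y_a$ in $\pi_0\Phi(\Delta)$ restricts to zero on the subcomplex obtained by deleting the open simplex $\sigma$. The corresponding element of $\widetilde R^4(\RP^4)$ is therefore a multiple of the class of the top cell. Up to a unit, the latter class is $x^2$, and $v_1x^2=-2x$ by \eqref{eq:RP}.
\end{proof}

The ring $R[\Delta]$ is not itself a Koszul quotient of a polynomial ring. We get around this by giving each non-edge its own variables.

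\begin{defn}\label{def:U}
Take a variable $z_a$ for each vertex $a$, and two variables $z_{ab}$ and $z_{ba}$ for each non-edge $\{a,b\}$. Put $Z_a=z_a\prod_bz_{ab}$, where $b$ runs through the vertices such that $\{a,b\}$ is a non-edge. We define
\[
\Theta_i=\sum_{a\in V_i}Z_a,\qquad\omega=\prod_{a\in\sigma}Z_a,\qquad\cU=\F_2[z_a,z_{ab}]/(z_{ab}z_{ba},\,\Theta_0,\ldots,\Theta_4).
\]
\end{defn}

\begin{prop}\label{prop:universal}
Let $R$ be an $E_\infty$-algebra over $E$ which satisfies the assumptions of lemma \ref{lem:closure}. Let $I$ be an ideal of $\pi_0R$ containing $2$, and let $g\in\pi_0R$. If there is a ring homomorphism $\cU\to\pi_0R/I$ which sends $\omega$ to the class of $g$, then $v_1g\in I^\sharp$.
\end{prop}
\begin{proof}
Let $R[z]$ be the polynomial ring on the variables of definition \ref{def:U}. Let $R'$ be the ring of the pointed monoid of monomials in which all multiples of the $z_{ab}z_{ba}$ are identified with the base point. The monomials $z_{ab}z_{ba}$ involve disjoint sets of variables, so they form a regular sequence. Hence the unit of $R'$ extends to an equivalence of $R[z]$-modules $R[z]\kos(z_{ab}z_{ba})\simeq R'$.

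Every set of vertices which is not a simplex contains a non-edge. Thus $Y_a\mapsto Z_a$ is a map of pointed monoids, and it induces a map of $E_\infty$-rings $R[\Delta]\to R'$. By lemma \ref{lem:SR}, $v_1\omega$ vanishes in $\pi_0(R'\kos(2,\Theta))$. This means that $v_1\omega\in(2,z_{ab}z_{ba},\Theta_i)^\sharp$ in $\pi_0R[z]$. We lift the images of the variables to $\pi_0R$ and apply parts (c) and (a) of lemma \ref{lem:closure}.
\end{proof}

\subsection{Powers of linear forms}

We now map $\cU$ to a quotient of a polynomial ring by powers of linear forms, in such a way that $\omega$ survives. The first step is to make the relations quadratic. The device we use is modelled on the history states of Feynman and Kitaev \cite{ksv}.

\begin{lemma}\label{lem:tape}
There is a finitely generated polynomial ring $S_0$ over $\F_2$, whose variables are partitioned into blocks, each called even or odd, together with
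\begin{itemize}
\item a finite set $\cR$ of pairs $(\ell,\ell')$ of nonzero linear forms, where $\ell$ involves only one even block and $\ell'$ only one odd block,
\item a monomial $M$ which has degree one in every block and does not lie in the ideal $(\ell\ell':(\ell,\ell')\in\cR)$,
\item a ring homomorphism $\cU\to S_0/(\ell\ell':(\ell,\ell')\in\cR)$ which sends $\omega$ to $M$.
\end{itemize}
\end{lemma}
\begin{proof}
Enumerate the non-edges as $\{a_j,b_j\}$ with $0\le j<N$. The blocks are indexed by the pairs $(i,s)$ with $0\le i\le4$ and $0\le s\le2N$, and the parity of a block is that of $s$. The block $(i,s)$ consists of a variable $o_{i,s}$ and of two variables $\alpha_{a,s}$, $\beta_{a,s}$ for each $a\in V_i$. The products $\ell\ell'$ are the following, for all $i$, $a\in V_i$, $0\le s<2N$ and $0\le j<N$:
\begin{gather}
\alpha_{a,s}\,\alpha_{a,s+1},\qquad\beta_{a,s}\,o_{i,s+1},\qquad\beta_{a_j,2j}\,\beta_{b_j,2j+1},\label{eq:forbid}\\
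(\alpha_{a,s}+\beta_{a,s})(o_{i,s+1}+\alpha_{a,s+1}),\label{eq:move}\\
\Big(\sum_{a\in V_i}\alpha_{a,0}\Big)\,o_{i,1}.\label{eq:start}
\end{gather}
Modulo \eqref{eq:forbid}, we may replace \eqref{eq:move} by the binomial $\alpha_{a,s}o_{i,s+1}+\beta_{a,s}\alpha_{a,s+1}$. For $a\in V_i$ and $0\le s\le2N$, put
\[
M_{a,s}=\beta_{a,0}\cdots\beta_{a,s-1}\,\alpha_{a,s}\,o_{i,s+1}\cdots o_{i,2N}.
\]
In the quotient ring we have $M_{a,s}=M_{a,s+1}$ and $\sum_{a\in V_i}M_{a,0}=0$, and therefore $\sum_{a\in V_i}M_{a,2N}=0$. We send $z_{a_jb_j}$ to $\beta_{a_j,2j}$, $z_{b_ja_j}$ to $\beta_{b_j,2j+1}$, and $z_a$ to the product of the remaining factors of $M_{a,2N}$. Then $Z_a$ maps to $M_{a,2N}$. We obtain a homomorphism on $\cU$ which sends $\omega$ to $M=\prod_{a\in\sigma}M_{a,2N}$.

Call a monomial \emph{legal} if it has the form $\prod_{a\in\sigma'}M_{a,s_a}$ for some $4$-simplex $\sigma'$ and some integers $s_a$. Let $\psi\colon S_0\to\F_2$ be the sum of the coefficients of the legal monomials. Then $\psi(M)=1$, and it remains to check that $\psi$ vanishes on the product of each generator of the ideal with a monomial.

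No legal monomial is divisible by one of the monomials \eqref{eq:forbid}. For the binomial, one of the two resulting terms is legal if and only if the other one is, since they differ by replacing $M_{a,s}$ with $M_{a,s+1}$. For \eqref{eq:start}, if one term is legal, then its vertices outside $V_i$ form a $3$-simplex. The legal terms then correspond to the two $4$-simplices containing this $3$-simplex. In each case the number of legal terms is even.
\end{proof}

\begin{prop}\label{prop:forms}
There are a polynomial ring $S=\F_2[t_1,\ldots,t_n]$ with $n\ge5$, distinct nonzero linear forms $\lambda_1,\ldots,\lambda_k$, exponents $\nu_j\in\{4,5\}$, an element $g\in S$ and an ideal $J'$ containing $J=(\lambda_1^{\nu_1},\ldots,\lambda_k^{\nu_k})$ with the following properties:
\begin{enumerate}
\item[\rm(i)] $\lambda_j=t_j$ for $j\le n$, $\lambda_k=t_1+t_2+t_3$, and $\lambda_1+\cdots+\lambda_k=0$.
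\item[\rm(ii)] There is a ring homomorphism $\cU\to S/J$ which sends $\omega$ to $g$.
\item[\rm(iii)] The ideal $J'$ contains $\lambda_k^4$, but it does not contain
\[
g'=t_1^4t_2^4\,g\prod_{j=1}^k\lambda_j^{5-\nu_j}.
\]
\end{enumerate}
\end{prop}
\begin{proof}
We start with the data of lemma \ref{lem:tape} and let $w$ run through the variables in odd blocks. Let $\phi$ be the endomorphism of $S_0$ which fixes each $w$ and raises all other variables to the fourth power. Put $g=\phi(M)$. Let $J_0\subset S_0$ be generated by the elements $\phi(\ell\ell')=\ell^4\ell'$ for $(\ell,\ell')\in\cR$, by the squares $w^2$, and by all monomials of degree $5$ in a single even block.

We claim that $g\notin J_0$. The ideal $J_0$ is homogeneous in each block, and $g$ has degree $4$ in every even block and degree $1$ in every odd block. In this multidegree only the generators $\phi(\ell\ell')$ contribute. The claim follows from $M\notin(\ell\ell')$, because $\phi$ is faithfully flat.

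We adjoin to $S_0$ three variables $t_1,t_2,t_3$ and a variable $u_w$ for each $w$. Let $\Lambda$ be the set which consists of all the variables so far and of the forms
\[
\ell,\quad\ell+\ell'\quad\text{for }(\ell,\ell')\in\cR,\qquad u_w+w,\qquad t_1+t_2+t_3.
\]
For each variable $t$ which occurs in the sum of the elements of $\Lambda$, we adjoin a further variable $t'$, and we add $t'$ and $t+t'$ to $\Lambda$. This defines $S$ and the forms $\lambda_j$, and (i) holds for a suitable numbering. We let $\nu_j=4$ for the forms $u_w$ and $u_w+w$, and $\nu_j=5$ for all the others.

The ideal $J$ contains every $w^4$. Modulo these elements we have
\begin{equation}\label{eq:fifth}
(\ell+\ell')^5=(\ell^4+\ell'^4)(\ell+\ell')\equiv\ell^5+\ell^4\ell'.
\end{equation}
Hence $\phi(\ell\ell')\in J$, which proves (ii). We define
\[
J'=\big(J_0,\ u_w^3,\ t_1^5,\ t_2^5,\ t_3^5,\ (t_1+t_2+t_3)^4,\ t'\big),
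\]
where $w$ and $t'$ take all possible values. It contains $J$, by \eqref{eq:fifth} and since it contains the fifth power of every variable. The quotient $S/J'$ is the tensor product of $S_0/J_0$, of the rings $\F_2[u_w]/(u_w^3)$, and of
\[
S_1=\F_2[t_1,t_2,t_3]/(t_1^5,t_2^5,t_3^5,t_1^4+t_2^4+t_3^4).
\]
The element $t_1^4t_2^4$ is nonzero in $S_1$, since the sum of the coefficients of $t_1^4t_2^4$, $t_1^4t_3^4$ and $t_2^4t_3^4$ vanishes on the defining ideal. The coefficient of $\prod_wu_w^2$ in $g'=t_1^4t_2^4\,g\prod_wu_w(u_w+w)$ is the nonzero element $g\otimes t_1^4t_2^4$ of $S_0/J_0\otimes S_1$. This proves (iii).
\end{proof}

\section{The relation for products of projective spaces}\label{sec:projective}

In this section and the next one, we fix the data of proposition \ref{prop:forms}, and with them the height $n+1$ of $E$. Let
\[
R=E^{(\CP^\infty)^k},\qquad P=\pi_0R=E_0[[x_1,\ldots,x_k]],\qquad I_d=(x_j^d,\,[2](x_j):1\le j\le k).
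\]
Our goal is to construct an element of $I_d^\sharp$ which does not lie in $I_d$.

\subsection{A ring which detects the relation}

\begin{lemma}\label{lem:drinfeld}
Let $D=\overline{\F}_2[[t_1,\ldots,t_n]]$, with maximal ideal $\fm$. There are a local homomorphism $E_0\to D$ of $W(\overline{\F}_2)$-algebras and a group homomorphism $\lambda\mapsto t_\lambda$ from the linear forms in $S$ to $(\fm,+_F)$ with the following properties: the image of $v_1$ in $D$ is nonzero, $t_\lambda=\lambda$ if $\lambda$ is a variable, and $t_\lambda\equiv\lambda$ modulo $\fm^{2^n}$ for all $\lambda$.
\end{lemma}
\begin{proof}
By Drinfeld's theorem \cite[Proposition 4.3]{drinfeld}, the ring which classifies full level $2$ structures on $F$ is a regular local ring, finite and flat over $E_0$. The universal points $t_1,\ldots,t_{n+1}$ form a regular system of parameters. They satisfy $[2](t_i)=0$, and $[2](x)$ is a unit multiple of $\prod(x-t)$, where $t$ runs through their $2^{n+1}$ formal sums. Let $D$ be the quotient by $t_{n+1}$, and let $t_\lambda$ be the formal sum of the variables occurring in $\lambda$. Over $D$ we get
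\[
[2](x)=\text{unit}\cdot\prod_\lambda(x-t_\lambda)^2.
\]
The coefficient of $x$ shows that $2=0$, so that $D=\overline{\F}_2[[t_1,\ldots,t_n]]$. The coefficient of $x^2$ shows that $v_1$ is a unit multiple of $\prod_{\lambda\ne0}t_\lambda^2\ne0$. For $j\le2^n$, the coefficient of $x^j$ lies in $\fm^{2^n}$. By induction on $i$, this gives $v_i\in\fm^{2^n}$ for $i\le n$. Modulo $\fm^{2^n}$, the law $F$ is therefore the Honda law of height $n+1$, which is additive below degree $2^{n+1}$.
\end{proof}

We write $t_j=t_{\lambda_j}$ for all $1\le j\le k$. The ideal $JD$ contains $t_1^5,\ldots,t_n^5$, and hence $\fm^{4n+1}$. Since $2^n\ge4n+2$, we have $t_j\equiv\lambda_j$ modulo $\fm JD$. Nakayama's lemma then yields
\begin{equation}\label{eq:JD}
JD=(t_1^{\nu_1},\ldots,t_k^{\nu_k}).
\end{equation}
Let $\kappa\colon P\to D$ be the surjective $E_0$-algebra homomorphism with $\kappa(x_j)=t_j$. For a power $q$ of $2$, let $D_q$ be the quotient of $D$ by the $q$th powers of the elements of $J'D$. Note that $t_j^{5q}=0$ in $D_q$. We write $\ord$ for the $\fm$-adic order on $D$.

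The next lemma is the standard argument that ideals in a regular ring are tightly closed, and the strategy of proposition \ref{prop:gamma} is also borrowed from the theory of tight closure \cite{hh}.

\begin{lemma}\label{lem:frobenius}
If $c\in D$ satisfies $\ord(c)<q$, then $c\,g'^q\ne0$ in $D_q$.
\end{lemma}
\begin{proof}
We have $D/J'D=\overline{\F}_2\otimes S/J'$, so the annihilator of $g'$ in $D/J'D$ is contained in $\fm$. The Frobenius of $D$ is flat. Hence the annihilator of $g'^q$ in $D_q$ is generated by $q$th powers of elements of $\fm$, and it is contained in $\fm^q$.
\end{proof}

\subsection{Construction of the relation}

\begin{prop}\label{prop:gamma}
There are a nonzero element $c_0\in D$ and an integer $q_0$ with the following property. For every power $q\ge q_0$ of $2$ and every $d$ with $5q\le d\le8q$, there is an element $\gamma\in I_d^\sharp$ such that
\[
\kappa(\gamma)=c_0\,(t_1\cdots t_k)^{d-5q}\,g'^q\quad\text{in }D_q.
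\]
\end{prop}
\begin{proof}
\textbf{Step 1: An element of $(2,I_d)^\sharp$.}
Let $\fa=(2,[2](x_1),\ldots,[2](x_k))$ and $\fp=\Ker\kappa\supseteq\fa$. The ring $P/\fa$ is finite over $E_0/2$ by Weierstrass preparation, so it has dimension at most $n$. Since $P/\fp=D$ has dimension $n$, the prime $\fp$ is minimal over $\fa$. Thus there are $c\in P\setminus\fp$ and $q_0\geq 1$ with $c\,\fp^{q_0}\subseteq\fa$. Let $\fp^{q_0}$ be generated by $s$ elements. These choices do not depend on $q$ and $d$.

For $q\ge q_0$, the rule $\kappa(f)\mapsto f^q$ defines a ring homomorphism $D\to P/(2,\fp^{q_0})$. By \eqref{eq:JD} and proposition \ref{prop:forms}(ii), we get ring homomorphisms
\[
\cU\longrightarrow S/J\longrightarrow D/JD\longrightarrow P/(2,\fp^{q_0},x_1^{\nu_1q},\ldots,x_k^{\nu_kq}).
\]
If $\tilde g\in P$ is a lift of $g$, the composite sends $\omega$ to $\tilde g^q$. By proposition \ref{prop:universal}, $v_1\tilde g^q$ lies in $(2,\fp^{q_0},x_j^{\nu_jq})^\sharp$. We apply lemma \ref{lem:closure}(b) to $\fp^{q_0}$ and then to each $x_j^{\nu_jq}$. This gives
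\[
\gamma_1:=c^s\,v_1\,\tilde g^q\prod_{j=1}^kx_j^{d-\nu_jq}\ \in\ (2,c\,\fp^{q_0},x_1^d,\ldots,x_k^d)^\sharp\subseteq(2,I_d)^\sharp.
\]

\textbf{Step 2: An element $b$ with $2b\in I_d$.}
In this step, $i$ and $j$ run through $\{1,2,3,k\}$. Let $z=x_1+_Fx_2+_Fx_3+_Fx_k$. Then $[2](z)\in I_d$, and $\kappa(z)=0$ by proposition \ref{prop:forms}(i). We write $z=\sum_i\alpha_ix_i$, where the $\alpha_i$ are power series in these four variables with constant term $1$. Then $z^{8q}=\sum_i(\alpha_ix_i)^{8q}+2\beta$ with
\[
\beta\equiv\sum_{i<j}(\alpha_i\alpha_jx_ix_j)^{4q}\pmod 2,
\]
as one sees by squaring the congruence $z^{4q}\equiv\sum_i(\alpha_ix_i)^{4q}$ modulo $2$. Since $d\le8q$, we have $z^{8q}\equiv2\beta$ modulo $I_d$. Write $[2](z)=2z+\eta z^2$, so that $\kappa(\eta)=v_1$. Multiplying by $z^{8q-2}$, we see that
\[
b:=z^{8q-1}+\eta\beta\qquad\text{satisfies}\qquad2b\in I_d.
\]

We have $\kappa(b)=v_1e^q$ with $e=\sum_{i<j}\kappa(\alpha_i\alpha_j)^4\,t_i^4t_j^4$. In $D/J'D$, the elements $\xi_i=t_i^4$ satisfy $\xi_i^2=0$ and $\xi_k=\xi_1+\xi_2+\xi_3=0$. Hence every product of three of them vanishes. Since $\kappa(\alpha_i)^4\equiv1$ modulo the $\xi_j$, we get
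\[
e=\xi_1\xi_2+(\xi_1+\xi_2)\xi_3=\xi_1\xi_2\quad\text{in }D/J'D.
\]
Therefore $\kappa(b)=v_1(t_1^4t_2^4)^q$ in $D_q$.

\textbf{Step 3: Conclusion.}
By lemma \ref{lem:closure}(b), the element $\gamma=b\gamma_1$ lies in $(2b,I_d)^\sharp=I_d^\sharp$. Since $t_j^q=\lambda_j^q$ in $D_q$, the required formula holds with $c_0=v_1^2\kappa(c)^s\neq0$.
\end{proof}

\begin{cor}\label{cor:kunneth}
Let $q$ be a sufficiently large power of $2$. Then the cross product
\[
MU^*(\RP^{10q-2})\otimes_{MU^*}\cdots\otimes_{MU^*}MU^*(\RP^{10q-2})\longrightarrow MU^*\big((\RP^{10q-2})^k\big)
\]
is not injective.
\end{cor}
\begin{proof}
Let $d=5q$. The ideal $I_d$ maps to zero in $D_q$, so $\gamma\notin I_d$ for $q>\ord(c_0)$ by lemma \ref{lem:frobenius}. On the other hand, $I_d$ vanishes in the $R$-algebra of cochains on $(\RP^{2d-2})^k$, and hence so does $I_d^\sharp$. Thus the kernel of $E^*((\CP^{d-1})^k)\to E^*((\RP^{2d-2})^k)$ is not generated by the elements $[2](x_j)$. By lemma \ref{lem:landweber}, the same holds for $MU$, which is the assertion.
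\end{proof}

\section{The kernel for special orthogonal and spin groups}\label{sec:geometric}

We now turn $\gamma$ into a class on the flag manifold. Let $m\ge7$, and put $d=\lfloor(m-1)/2\rfloor$ and $d'=m-d-1=\lfloor m/2\rfloor$. In this section, $G=SO(m)$.

\subsection{Classes constructed from the quadric}

Let $Q\subset\CP^{m-1}$ be the quadric of isotropic lines, that is, the Grassmannian of oriented $2$-planes in $\R^m$. In terms of the standard basis of $\C^m$, we define isotropic subspaces
\[
U=\langle e_2+ie_3\rangle,\quad U'=\langle e_3+ie_1\rangle,\quad W_0=\langle e_4+ie_5,\ldots,e_{2d}+ie_{2d+1}\rangle.
\]
Let $W'=U'\oplus\overline{W_0}$. Let $W=U\oplus W_0$ if $m$ is odd, and $W=U\oplus W_0\oplus\langle e_1+ie_m\rangle$ if $m$ is even. Then $\dim W=d'$, $\dim W'=d$ and $W\cap W'=0$.

Let $h\in E^0(Q)$ be the Chern class of $\mathcal{O}(1)$, and let $l\in E^0(Q)$ be the class of $\PP(W')$. We write $\int\colon E^0(Q)\to E_0$ for restriction to $\PP(W)$ followed by pushforward to a point. Note that $l$ restricts to zero on $\PP(W)$. The following relations are well known.

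\begin{lemma}\label{lem:quadric}
We have $h^dl=0$ and $\two(h)\,l=h^{d'}$.
\end{lemma}
\begin{proof}
The first relation holds since $h^d=0$ on $\PP(W')$. Let $j\colon Q\to\CP^{m-1}$ be the inclusion. If $m$ is odd, then $j_*$ is injective, because it is so rationally and $E^0(Q)$ is free. It sends both $\two(h)l$ and $h^d$ to $\two(h)h^{d+1}$. If $m$ is even, then $l=hl_+$, where $l_+$ is the class of a linear subspace $\CP^d\subset Q$. In this case $\two(h)l=[2](h)l_+=j^*j_*l_+=h^{d+1}$.
\end{proof}

We choose a maximal torus $T$ which preserves $W$. Consider the $G$-equivariant maps
\[
X=G/T\xleftarrow{\ \mathrm{pr}\ }G\times_T\PP(W)\xrightarrow{\ \mathrm{ev}\ }Q,
\]
where $\mathrm{ev}$ is given by the action of $G$ on $Q$. The map $\mathrm{pr}$ is the projection of a complex projective bundle, and we put $\Xi=\mathrm{pr}_*\mathrm{ev}^*\colon E^0(Q)\to E^0(X)$. For $f\in E_0[[x]]$, we define
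\[
y(f)=\Xi\big(f(h)\,l\big)\in E^0(X).
\]
This depends only on $f$ modulo $x^d$. Hence there is a unique $E_0$-linear map $\by\colon P\to E^0(X)$ which vanishes on $(x_1^d,\ldots,x_k^d)$ and satisfies
\[
\by\big(f_1(x_1)\cdots f_k(x_k)\big)=y(f_1)\cdots y(f_k).
\]

\begin{prop}\label{prop:vanishing}
The map $\pi^*\circ\by\colon P\to E^0(G)$ vanishes on $I_d^\sharp$.
\end{prop}
\begin{proof}
After pullback along $\pi$, the projective bundle becomes $G\times\PP(W)$. Since $\mathcal{O}(1)$ is $G$-equivariant, $\mathrm{ev}^*h$ becomes the hyperplane class of $\PP(W)$, whose $d'$th power is zero. By lemma \ref{lem:quadric}, it follows that $\pi^*y(f)=0$ whenever $f$ is a multiple of $[2](x)$.

The $E$-module $N_0=E^{\CP^\infty}/x^d$ is free of finite rank. Thus $\pi^*\circ y$ is induced by a map of $E$-modules $N_0\to E^G$, and the composite of this map with multiplication by $[2](x)$ on $N_0$ is null. The map therefore extends to $N=E^{\CP^\infty}\kos(x^d,[2](x))$. The cross product is an equivalence $N_0^{\otimes k}\simeq R\kos(x_1^d,\ldots,x_k^d)$, and so it induces an equivalence of $N^{\otimes k}$ with $R\kos(x_j^d,[2](x_j))$. The composite
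\[
R\longrightarrow R\kos(x_j^d,[2](x_j))\simeq N^{\otimes k}\longrightarrow(E^G)^{\otimes k}\longrightarrow E^G
\]
induces $\pi^*\circ\by$ on $\pi_0$, and the first map annihilates $I_d^\sharp$.
\end{proof}

\subsection{The action of reflections}

To see that a class is nonzero in $E^0_\alg(G)$, we let $G$ act on $X$ and $Q$. This is a topological version of the coactions used by Petrov and Semenov \cite{ps}. As in \cite[\S 4.1]{kq}, let $r(v)$ be the reflection in the hyperplane $v^\perp$, and consider the map
\[
\iota\colon\RP^{2d}\longrightarrow SO(2d+1)\subseteq G,\qquad\iota(v)=r(v)\,r(e_1).
\]
It sends the base point $[e_1]$ to the identity. If $Z$ is one of $X$, $Q$ and $G\times_T\PP(W)$, then $Z$ has only even cells. The action of $G$ and the map $\iota$ thus give a ring homomorphism
\[
a\colon E^0(Z)\longrightarrow E^0(\RP^{2d}\times Z)=E^0(\RP^{2d})\otimes_{E_0}E^0(Z)
\]
which is congruent to the identity modulo $x$. It commutes with $\mathrm{ev}^*$, and it commutes with $\mathrm{pr}_*$ by base change for projective bundles. Hence it commutes with $\Xi$. Since $\mathcal{O}(1)$ is equivariant, we have $a(h)=h$.

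\begin{lemma}\label{lem:delta}
Let $\delta=a(l)-l$, and write $\delta=x\delta'$. Then $h\delta=x\delta$, and $\int\delta'$ is a unit in $E^0(\RP^{2d})$.
\end{lemma}
\begin{proof}
We have $\two(h)\delta=0$ by lemma \ref{lem:quadric}, and $\two(x)\delta=0$ by \eqref{eq:RP}. The difference $\two(h)-\two(x)$ is the product of $h-x$ and an element of the form $v_1+\text{nilpotent}$. The $x$-adic filtration of $\widetilde E^0(\RP^{2d})$ has quotients $E_0/2$, so multiplication by $v_1$ is injective on $\widetilde E^0(\RP^{2d})\otimes E^0(Q)$. The same then holds for $v_1+\text{nilpotent}$, and we conclude that $(h-x)\delta=0$.

For the second assertion, it suffices to show that $\int\delta=\int a(l)$ restricts to a generator of $\widetilde E^0(\RP^2)=(E_0/2)\cdot x$. This group is generated by the class of a point. It is therefore enough to prove that the map
\[
\varphi\colon\RP^2\times\PP(W)\longrightarrow Q,\qquad(v,z)\longmapsto\iota(v)z,
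\]
is transverse to $\PP(W')$ and that $\varphi^{-1}(\PP(W'))$ is a single point.

For $v\in\R^3$, the rotation $\iota(v)$ lies in $SO(3)$, and so $\iota(v)W\cap W'=\iota(v)U\cap U'$. We identify the conic $Q\cap\PP(\C^3)$ equivariantly with $S^2$, so that $U$ and $U'$ correspond to $e_1$ and $e_2$. For a unit vector $v$ we have $\iota(v)e_1=2\langle v,e_1\rangle v-e_1$. This map $\RP^2\to S^2$ is a diffeomorphism over $S^2\setminus\{-e_1\}$. Hence $\varphi^{-1}(\PP(W'))$ is a single point, at which the tangent space of $\RP^2$ maps onto the tangent space of the conic. The tangent spaces of $\PP(\iota(v)W)$ and $\PP(W')$ span the normal space $\mathrm{Hom}(U',\C^m/\C^3)$ of the conic in $Q$, because $W+W'$ maps onto $\C^m/\C^3$. This proves transversality.
\end{proof}

\begin{prop}\label{prop:mu}
Let $q$ be a power of $2$ with $5q\le d$. There are an $E_0$-algebra homomorphism $\mu\colon E^0(X)\to D_q$ and units $u_1,\ldots,u_k\in D_q$ such that
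\begin{enumerate}
\item[\rm(i)] $\mu(c_1(L))=0$ for every complex line bundle $L$ on $X$,
\item[\rm(ii)] $\mu(y(f))=\sum_{j=1}^ku_jt_jf(t_j)$ for every $f\in E_0[[x]]$.
\end{enumerate}
\end{prop}
\begin{proof}
In $D_q$ we have $t_j^d=0$ and $[2](t_j)=0$. We may therefore substitute $t_j$ for $x$ in the map $a$. This gives a $D_q$-algebra endomorphism $s_j$ of $D_q\otimes_{E_0}E^0(Z)$ which is congruent to the identity modulo $\fm$, commutes with $\Xi$ and fixes $h$. Let $s=s_1\cdots s_k$. We define $\mu$ by applying $s$ and then restricting to the base point of $X$.

(i) We have $H^2(\RP^{2d}\times X;\Z)=\Z/2\oplus H^2(X;\Z)$. Hence $a(c_1(L))$ is either $c_1(L)$ or $c_1(L)+_Fx$. Since $\lambda_1+\cdots+\lambda_k=0$, we have $t_1+_F\cdots+_Ft_k=0$. In both cases it follows that $s$ fixes $c_1(L)$, and this class restricts to zero on the base point.

(ii) The restriction of $\Xi$ to the base point is $\int$, and $\int f(h)l=0$. Using the first part of lemma \ref{lem:delta}, we get
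\begin{align*}
\mu(y(f))=\int f(h)\,(s(l)-l)&=\sum_{j=1}^k\int s_1\cdots s_{j-1}\big(f(h)\,(s_j(l)-l)\big)\\
&=\sum_{j=1}^kt_jf(t_j)\int s_1\cdots s_{j-1}\big(\delta'|_{x=t_j}\big).
\end{align*}
Let $u_j$ be the last integral. It is congruent to $\int\delta'|_{x=t_j}$ modulo $\fm$, so it is a unit by the second part of lemma \ref{lem:delta}.
\end{proof}

\subsection{The failure of Yagita's conjecture}

\begin{proof}[Proof of theorem \ref{thm:main}]
We take $\varepsilon=1/k$. Let $c_0$ and $q_0$ be as in proposition \ref{prop:gamma}, and let $q\ge q_0$ be a power of $2$ with $q\ge2(\ord(c_0)+k^2)$. If $10q<m\le(10+\varepsilon)q$, then
\[
5q\le d<5q+\frac{q}{2k}.
\]
Let $\gamma\in I_d^\sharp$ be given by proposition \ref{prop:gamma}. By proposition \ref{prop:mu}(ii), every $f\in P$ satisfies
\begin{equation}\label{eq:sum}
\mu(\by(f))=\sum_{1\le j_1,\ldots,j_k\le k}u_{j_1}t_{j_1}\cdots u_{j_k}t_{j_k}\,f(t_{j_1},\ldots,t_{j_k}).
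\end{equation}

We claim that $\mu\circ\by$ does not vanish on $I_d^\sharp$. Suppose that it does. Since $I_d^\sharp$ is an ideal, the right-hand side of \eqref{eq:sum} then vanishes for $f=f'\gamma$ whenever $f'$ is a monomial. By linearity, it vanishes for every $f'\in D_q[x_1,\ldots,x_k]$. We choose
\[
f'=\prod_{i\ne j}(x_i-t_j).
\]
Then only the term with $(j_1,\ldots,j_k)=(1,\ldots,k)$ remains. After cancelling the units $u_j$, we find that $c\,g'^q=0$ in $D_q$, where
\[
c=c_0\,(t_1\cdots t_k)^{d-5q+1}\prod_{i\ne j}(t_i-t_j).
\]
The forms $\lambda_j$ are distinct and nonzero, so all $t_j$ and all $t_i-t_j$ have order one. Hence
\[
\ord(c)=\ord(c_0)+k^2+k(d-5q)<q.
\]
This contradicts lemma \ref{lem:frobenius} and proves the claim.

We now choose $f\in I_d^\sharp$ with $\mu(\by(f))\ne0$. The class $\by(f)\in E^0(X)$ pulls back to zero on $SO(m)$ by proposition \ref{prop:vanishing}, and hence also on $\Spin(m)$, which has the same flag manifold. By proposition \ref{prop:mu}(i), it does not lie in the ideal generated by the Chern classes of line bundles. For both groups, the kernel of $\pi^*$ in $E$-cohomology is thus not generated by the classes $c_1(L_i)$. By lemma \ref{lem:landweber}, the same is true in complex cobordism. This means that $\rho$ is not injective.
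\end{proof}

\section{Morava \texorpdfstring{$K$}{K}-theory of compact Lie groups}\label{sec:morava}

In this section we prove theorem \ref{thm:morava}. It is independent of the previous ones. Now $G$ is any compact connected Lie group of rank $r$, $p$ is any prime and $n\ge1$ is arbitrary. Ordinary cohomology has coefficients in $\F_p$, and we write $k(n)^*=\F_p[v]$. We will show that Kac's description of $H^*(G)$ in \cite{kac} persists on every page of the Bockstein spectral sequence. The use of Hopf algebras to control such spectral sequences goes back to Browder \cite{browder}.

\subsection{Complete intersections}

The algebras in the following standard lemma are finite-dimensional, commutative, connected and evenly graded $\F_p$-algebras.

\begin{lemma}\label{lem:ci}
Let $b_1,\ldots,b_r\in C$ be homogeneous elements such that both $C$ and $C/(b)$ are complete intersections. Then the homology of the Koszul complex of $b$ over $C$ is an exterior algebra over $C/(b)$ on $r$ classes of Koszul degree one.
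\end{lemma}
\begin{proof}
Write $C=C'/(f_1,\ldots,f_s)$, where $C'$ is polynomial on $s$ generators. The Koszul complex of $b$ over $C$ is quasi-isomorphic as an algebra to that of $(f,b)$ over $C'$. Among these $s+r$ elements, we can choose $s$ which generate the same ideal, and they form a regular sequence. An elementary change of generators replaces the other $r$ elements by zero.
\end{proof}

We have two sources of complete intersections. First, $H^*(X)$ is one. Indeed, by \cite{kac} it is free over the subalgebra generated by the $c_1(L_i)$, and both this subalgebra and the quotient of $H^*(X)$ by the $c_1(L_i)$ are complete intersections (see also \cite{toda}).

Secondly, let $\cH=k(n)^*_\alg(G)=\Omega^*(G_\C)\otimes_{MU^*}\F_p[v]$. The multiplication of $G_\C$ makes $\cH$ a commutative bialgebra over $\F_p[v]$ \cite{ps}. For a finitely generated graded $\F_p[v]$-module $M$ and $s\ge0$, put
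\[
M_s=M/(vM+\Ker v^s).
\]
The functor $M\mapsto M_s$ commutes with tensor products, as one checks on cyclic modules. Thus $\cH_s$ is a finite-dimensional connected Hopf algebra over $\F_p$. By Borel's theorem \cite{borel}, it is a tensor product of truncated polynomial algebras, and in particular a complete intersection. Note that $\cH_0=CH^*(G_\C)/p$.

\subsection{The Bockstein spectral sequence}

For a finite spectrum $Z$, let $(B_s(Z),\beta_s)$ be the Bockstein spectral sequence of multiplication by $v$ on $k(n)^*(Z)$. We index it so that $B_0(Z)=H^*(Z)$. The image of $k(n)^*(Z)$ in $B_s(Z)$ is then $k(n)^*(Z)_s$. Up to reindexing, this is the Atiyah--Hirzebruch spectral sequence for $K(n)$, so it is multiplicative.

Let $Y$ be the fibre of the map $\Sigma^\infty X_+\to\bigvee_{i=1}^rX^{L_i}$ given by the zero sections of the Thom spectra. The trivialisations of the bundles $\pi^*L_i$ lift $\pi$ to a map $\Sigma^\infty G_+\to Y$. This construction is fibrewise over $X$, and on the cohomology of the fibres it is the inclusion $H^{\le1}(T)\subseteq H^*(T)$. In particular, $B_s(Y)\to B_s(G)$ is a map of differential modules over $B_s(X)=H^*(X)$.

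The even part of $k(n)^*(Y)$ is $\cH$. The odd part is a submodule of $k(n)^*(X)^{\oplus r}$ and has no $v$-torsion. Hence every even class in $H^*(Y)$ lifts to $k(n)^*(Y)$, and
\[
B_s^{\mathrm{even}}(Y)=\cH_s.
\]

\begin{prop}\label{prop:pages}
For every $s\ge0$, there are classes $x_1,\ldots,x_r\in B_s^{\mathrm{odd}}(Y)$ such that $B_s(G)$ is a free $\cH_s$-module on the $2^r$ squarefree monomials in their images.
\end{prop}
\begin{proof}
The $E_2$-term of the Serre spectral sequence of $\pi$ is the Koszul complex of the classes $c_1(L_i)$ over $H^*(X)$. By lemma \ref{lem:ci}, the $E_3$-term is an exterior algebra over $\cH_0$ on $r$ classes in row $1$. The cycles in this row come from $H^{\mathrm{odd}}(Y)$, so the spectral sequence collapses. This proves the case $s=0$. It also shows that the square of a class coming from $H^{\mathrm{odd}}(Y)$ lies in $\pi^*H^*(X)$. Indeed, the square vanishes in row $2$, and row $1$ is concentrated in odd total degrees.

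Assume that the assertion holds for $s$, and put $b_i=\beta_s(x_i)\in\cH_s$. Since $\beta_s$ is a derivation which vanishes on $\cH_s$, the complex $(B_s(G),\beta_s)$ is the Koszul complex of $b$ over $\cH_s$. The kernel of $\cH_s\to\cH_{s+1}$ is an ideal and is equal to $\beta_s(B_s^{\mathrm{odd}}(Y))$. It contains the $b_i$. Its elements are boundaries of Koszul degree zero in $B_s(G)$, so they lie in $(b)$. Hence $\cH_s/(b)=\cH_{s+1}$.

By lemma \ref{lem:ci}, $B_{s+1}(G)$ is free over $\cH_{s+1}$ on the exterior products of $r$ cycles $x_i'=\sum_jc_{ij}x_j$. We lift the coefficients $c_{ij}$ to $H^*(X)$. The same formulas then define cycles in $B_s^{\mathrm{odd}}(Y)$, and hence classes in $B_{s+1}^{\mathrm{odd}}(Y)$. Since the squares $x_j^2$ lie in $\cH_s$, a squarefree product of the $x_i'$ in $B_s(G)$ differs from the corresponding exterior product by cycles of lower Koszul degree. These products therefore form a basis of $B_{s+1}(G)$ as well.
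\end{proof}

\begin{proof}[Proof of theorem \ref{thm:morava}]
(a) Let $z\in\cH$ be nonzero and homogeneous, and write $z=v^sz'$ with $s$ maximal. Then $z'$ is nonzero in $\cH_s$, and hence in $B_s(G)$ by proposition \ref{prop:pages}. Thus $\rho(z')$ is not annihilated by $v^s$, that is, $\rho(z)\ne0$. The assertion for $K(n)$ follows by inverting $v$.

(b) For large $s$, the dimensions of $B_s(G)$ and $\cH_s$ are the ranks of $K(n)^*(G)$ and $K(n)^*_\alg(G)$. The assertion follows from proposition \ref{prop:pages}.

(c) Write $k(n)^*(G)$ as a direct sum of $f$ free and $t$ torsion cyclic $\F_p[v]$-modules. The long exact sequence for multiplication by $v$ shows that $\dim H^*(G)=f+2t$ and that the cokernel of the Thom morphism has dimension $t$. We have $f+2t=2^r\dim\cH_0$ by proposition \ref{prop:pages}, and $f=2^r\rank K(n)^*_\alg(G)$ by (b). Solving for $t$ gives the formula.
\end{proof}

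\end{document}
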